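\documentclass[aps,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Full Nonlocality with little Complementarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell nonlocality needs complementarity: some of each party's measurements must fail to be jointly measurable. Fritz found two toy theories which reach the algebraic maximum of a Bell inequality with little complementarity. Here we determine when quantum mechanics itself can do so. Prescribe, for each party, exactly which subsets of its measurements are jointly measurable. We prove that the correlations can be fully nonlocal if and only if at least two parties need three or more jointly measurable sets to cover their measurements, or at least three parties need two or more. Thus two parties, each able to measure any $k$ of their observables jointly, can be fully nonlocal exactly when both have at least $2k+1$ observables. With more observables, $O(\log k)$ qubits suffice, while no fixed dimension works for all $k$. We also find the least classical value of a game that can be won under one party's prescribed constraints. Finally, we give a single quantum model which has the joint measurability of Fritz's first theory and the nondisturbance of his second.
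\end{abstract}

\maketitle

\section{Introduction}

Bell's theorem~\cite{Bell} says that some quantum correlations have no local hidden variable model. In its strongest form, it says that such a model cannot account for any positive fraction of the experimental runs. This is called \emph{full nonlocality}, or \emph{pseudo-telepathy}~\cite{EPR2,Liu}. The standard examples are the Greenberger--Horne--Zeilinger (GHZ) argument~\cite{GHZ} and the Mermin--Peres magic square~\cite{Mermin,Peres,Aravind}.

In both examples, no two settings of a party can be measured together. Some complementarity of this kind is needed for any Bell violation~\cite{Fine}. But how much is needed for full nonlocality? Could every two, or every hundred, of the measurements be jointly measurable?

Fritz~\cite{Fritz} raised the question of nonlocality with less complementarity and answered it outside quantum mechanics. His two toy theories reproduce the fully nonlocal Popescu--Rohrlich (PR) box~\cite{PR}. In the first, the basic observables are pairwise jointly measurable. In the second, a repeated measurement returns its earlier outcome, whatever is measured in between.

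Later work returned to quantum mechanics, where generalized measurements can have any pattern of joint measurability~\cite{KHF}. Quintino, V\'ertesi and Brunner~\cite{QVB} found a Bell violation with three pairwise jointly measurable observables. Bene and V\'ertesi~\cite{BV} found one with $N$ observables of which any $N-1$ are jointly measurable. Yadavalli, Andrejic and Kunjwal~\cite{YAK} then proved the most general result known to us: every nontrivial pattern for one party permits some Bell violation, with suitable measurements for the other. These results establish that a violation exists, but they do not give full nonlocality. Indeed, joint measurability is known to limit the size of violations~\cite{QBWCC}.

In this paper, we prescribe an arbitrary pattern for \emph{every} party, and we decide exactly when quantum mechanics allows full nonlocality. The answer depends on one integer per party. We then study the size of the violation, the dimension required, and sequences of measurements.

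\section{How much Complementarity?}
\label{how}

Let a party have a finite set $X$ of settings. Each setting $x$ is a positive operator-valued measure (POVM) $M^x$ with finitely many outcomes. A set $F\subseteq X$ is \emph{compatible}, or jointly measurable, if there is a POVM whose marginals are the $M^x$ with $x\in F$.

A \emph{structure} $K$ on $X$ is a family of subsets of $X$, called \emph{faces}, which contains the singletons and is closed under taking subsets. The measurements \emph{realize} $K$ if the compatible sets are exactly the faces. For $S\subseteq X$, let $\chi_K(S)$ be the least number of faces needed to cover $S$. Our measure of complementarity is
$$
\chi(K)=\chi_K(X).
$$
For example, the \emph{$k$-wise structure} on $m$ settings has as faces all sets of size at most $k$, and $\chi=\lceil m/k\rceil$.

An $n$-party quantum experiment consists of a state on a tensor product of $n$ Hilbert spaces, together with POVMs on each factor. It gives outcome probabilities $p(a_1,\ldots,a_n|x_1,\ldots,x_n)$. The \emph{local content} of $p$ is the largest $w$ such that $p=wp_L+(1-w)p'$, where $p_L$ is local and $p'$ is no-signaling~\cite{EPR2}. We call $p$ \emph{fully nonlocal} if its local content is zero.

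An \emph{assignment} chooses one outcome for every setting of every party. It \emph{fails} at $(x_1,\ldots,x_n)$ if the outcomes chosen for these settings have joint probability zero. Local models are mixtures of assignments, so $p$ is fully nonlocal exactly when every assignment fails somewhere. Equivalently, consider the game which is lost precisely on the events of probability zero. The quantum players win it with certainty, and classical players cannot~\cite{Liu}.

We start with an obstruction. It is the argument by which Gisin, M\'ethot and Scarani~\cite{GMS} excluded pseudo-telepathy with two settings, applied here to joint measurements.

\begin{lem}
\label{obstruction}
Let $F$ and $F'$ be compatible sets of party $2$. Suppose that for each of the parties $3,\ldots,n$, the set of all its settings is compatible. Then some assignment fails at no tuple of settings with $x_2\in F\cup F'$.
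\end{lem}

\begin{proof}
By purification, we may take the state to be a vector $\psi$. Let $G$ and $G'$ be joint POVMs for $F$ and $F'$. Let $J$ be the tensor product of joint POVMs of the parties $3,\ldots,n$, with $J=1$ if $n=2$. The numbers $\langle\psi|G_\alpha G'_{\alpha'}J_\gamma|\psi\rangle$ sum to $1$, so we can fix $\alpha,\alpha',\gamma$ for which this number is nonzero. Each POVM $N^y$ of party $1$ sums to the identity, and hence has an outcome $b_y$ such that
$$
\langle\psi|G_\alpha G'_{\alpha'}E_y|\psi\rangle\neq0,\qquad E_y=J_\gamma N^y_{b_y}.
$$
Now $E_y$ commutes with $G_\alpha$ and $G'_{\alpha'}$. Therefore $E_yG_\alpha$ and $E_yG'_{\alpha'}$ are positive operators, and neither annihilates $\psi$. Both thus have positive expectation.

Assign outcomes according to $\alpha$ on $F$, to $\alpha'$ on $F'\setminus F$, to $b_y$ for party $1$, and to $\gamma$ for the remaining parties. An effect of a joint POVM is bounded above by the corresponding effect of each marginal. So all the required probabilities are positive.
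\end{proof}

The proof holds in any dimension. It shows, for instance, that three pairwise compatible measurements never give bipartite full nonlocality, although they can violate a Bell inequality~\cite{QVB}.

\section{What does Full Nonlocality require?}

Our main result is that Lemma~\ref{obstruction} is the only obstruction.

\begin{thm}
\label{main}
Let $K_1,\ldots,K_n$ be structures, $n\geq2$, ordered so that $\chi_i=\chi(K_i)$ is nonincreasing. Put $\chi_3=1$ if $n=2$. Consider the quantum experiments in which each party $i$ realizes $K_i$.
\begin{enumerate}
\item[(i)] If $\chi_2\geq3$ or $\chi_3\geq2$, then one of them is fully nonlocal.
\item[(ii)] If $\chi_2=2$ and $\chi_3=1$, then none is fully nonlocal, but the local content can be arbitrarily small.
\item[(iii)] If $\chi_2=1$, then all of them are local.
\end{enumerate}
The experiments in (i) and (ii) can be taken finite-dimensional. In (i), the state can be a stabilizer state, with each measurement a locally random choice of commuting Pauli operators.
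\end{thm}

\begin{table}
\centering
\begin{tabular}{c|c|c}
settings per party & two parties & three or more\\
\hline
$m\leq k$ & local & local\\
$k<m\leq2k$ & almost full, never full & full\\
$m\geq2k+1$ & full & full
\end{tabular}
\caption{The strongest quantum nonlocality available when every party realizes the $k$-wise structure on $m$ settings.}
\label{table}
\end{table}

Table~\ref{table} lists the consequences for $k$-wise structures. Part (iii) is well known: the outcomes of joint measurements by the parties $2,\ldots,n$ serve as a local hidden variable. The negative half of (ii) is Lemma~\ref{obstruction}. We prove (i) in Section~\ref{joint} and the rest of (ii) in Section~\ref{value}.

Three points help to interpret the theorem. First, the measurements must in general be POVMs, since projective measurements which are pairwise compatible are compatible all together.

Second, our joint measurements take place in the party's own laboratory. In the first toy theory of~\cite{Fritz}, they are made by a third experimenter at the source. Our requirement is stronger. With pairwise compatibility it rules out every violation of the Clauser--Horne--Shimony--Holt (CHSH) inequality~\cite{CHSH,Fine}, so other inequalities have to be used.

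Third, full nonlocality means that the algebraic maximum of a Bell inequality is attained. It does not say how far below this the classical bound lies, or how large the system is. These questions are treated in Sections~\ref{value} and~\ref{qubits}.

\section{Full nonlocality with jointly measurable observables}
\label{joint}

The idea is simplest for the $k$-wise structure. Give a party $k$ subsystems. On setting $x$, it picks one at random, makes a measurement there which depends on $x$, and reports both the choice and the result. Any $k$ settings are compatible, because their choices can be coupled so as to be distinct. An assignment, however, has to fix the choices of all settings at once. With $2k+1$ settings, three of them land on the same subsystem, and three settings are what the magic square needs.

For a general structure, an assignment need not produce three mutually conflicting settings. We will see that it always produces an odd cycle of conflicts. So we first need a magic square in which only neighboring rows, and only neighboring columns, fail to commute.

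\begin{lem}
\label{cycles}
Let $r,s\geq3$ be odd. There is a fully nonlocal bipartite experiment with settings $i\in\Z_r$ for Alice and $j\in\Z_s$ for Bob, in which a party's measurements commute unless their labels differ by $\pm1$. The state is a stabilizer state, and each setting measures commuting Pauli operators.
\end{lem}

\begin{proof}
Put a qubit at each point of $\Z_r\times\Z_s$, and define
$$
u_{ij}=\sigma_x^{(i,j)}\,\sigma_z^{(i+1,j-1)}\,\sigma_z^{(i+1,j+1)}.
$$
These are real symmetric matrices with square $1$. Since $r,s\geq3$, the operators $u_{ij}$ and $u_{i'j'}$ anticommute if both $i-i'=\pm1$ and $j-j'=\pm1$, and they commute otherwise. In particular, the operators in one row commute, as do those in one column. Put
$$
R_i=\prod_j u_{ij},\qquad C_j=\prod_i u_{ij}.
$$
Any $u_{i'j'}$ anticommutes with either zero or two factors of $R_i$, and likewise for $C_j$. Hence $R_i$ and $C_j$ commute with every $u_{i'j'}$.

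Now reorder the product of all $u_{ij}$ from row order to column order. The pairs which change places are the $(i,j),(i',j')$ with $i<i'$ and $j>j'$. Each choice of an edge of the $r$-cycle and an edge of the $s$-cycle gives exactly one anticommuting pair of this kind. Therefore
\begin{equation}
\label{sign}
\prod_iR_i=(-1)^{rs}\prod_jC_j=-\prod_jC_j.
\end{equation}

Let $\Pi\neq0$ project onto a joint eigenspace of the $R_i$ and $C_j$, with eigenvalues $\lambda_i,\kappa_j\in\{\pm1\}$. The parties share the stabilizer state
$$
\psi\propto(\Pi\otimes1)\sum_z|z\rangle|z\rangle,
$$
where $z$ runs over the computational basis. On setting $i$, Alice measures row $i$. On setting $j$, Bob measures column $j$. These measurements commute as claimed.

The operators $u_{ij}$ and $C_j$ are symmetric and commute with $\Pi$. It follows that $(u_{ij}\otimes u_{ij})\psi=\psi$, that $(R_i\otimes1)\psi=\lambda_i\psi$, and that $(1\otimes C_j)\psi=\kappa_j\psi$. An assignment which fails nowhere would therefore be an array of signs with row products $\lambda_i$ and column products $\kappa_j$. This would give $\prod_i\lambda_i=\prod_j\kappa_j$, contradicting~\eqref{sign}.
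\end{proof}

For $r=s=3$, this is the Mermin--Peres square. A similar count of crossings appears in Arkhipov's study of magic games~\cite{Arkhipov}.

Next we formalize the random choice of a subsystem. A \emph{tagging} of a structure $K$ consists of a nonempty finite set $T_x$ of \emph{tags} for each $x\in X$, and a graph $\Gamma$ on the pairs $(x,t)$ with $t\in T_x$, such that:
\begin{enumerate}
\item[(T1)] For each face $F$, there is a distribution $\mu_F$ on $\prod_{x\in F}T_x$ with uniform marginals, under which the vertices $(x,t_x)$ are always pairwise nonadjacent.
\item[(T2)] If $S$ is not a face, then for every choice of tags, two of the vertices $(x,t_x)$ with $x\in S$ are adjacent.
\end{enumerate}

\begin{lem}
\label{tags}
Every structure has a tagging. In any tagging, if $\chi_K(S)\geq3$, then for every choice of tags the vertices $(x,t_x)$ with $x\in S$ contain an odd cycle.
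\end{lem}

\begin{proof}
As in~\cite{KHF}, we use the minimal nonfaces $N$ of $K$. A tag of $x$ is a list of numbers $t(N)\in\{1,\ldots,|N|-1\}$, one for each $N$ containing $x$. If there is no such $N$, the only tag is the empty list. Join $(x,t)$ to $(x',t')$ if $x\neq x'$ and $t(N)=t'(N)$ for some $N$ containing both $x$ and $x'$.

A face $F$ satisfies $|F\cap N|\leq|N|-1$. Choose uniformly random injections $F\cap N\to\{1,\ldots,|N|-1\}$, independently for each $N$. This gives (T1). A nonface contains some $N$, so (T2) is the pigeonhole principle.

If the chosen vertices over $S$ contain no odd cycle, they split into two sets without internal edges. By (T2), each of these lies over a face. Hence $\chi_K(S)\leq2$.
\end{proof}

We can now define the experiment. Fix a tagging with graph $\Gamma_i$ for each party $i$. The system is a tensor product of independent \emph{blocks}, in each of which certain vertices perform projective measurements:
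\begin{enumerate}
\item[(B1)] For each party and each edge of its graph, there is a qubit in the state $|0\rangle$. The two ends of the edge measure $\sigma_x$ and $\sigma_z$, respectively.
\item[(B2)] For each two parties and each choice of an odd cycle in both graphs, there is a copy of the experiment of Lemma~\ref{cycles}. The vertices of the cycles act as its settings.
\item[(B3)] For each three parties and each choice of an edge in all three graphs, there is a state $(|000\rangle+|111\rangle)/\sqrt2$. The two ends of each edge measure $\sigma_x$ and $\sigma_y$, respectively.
\end{enumerate}
A vertex does nothing in the blocks in which it is not named. The use of one block per edge follows~\cite{HFR}. Each block (B3) is fully nonlocal by the GHZ argument: the product of the outcomes is $+1$ for $\sigma_x\sigma_x\sigma_x$, and $-1$ for the three permutations of $\sigma_x\sigma_y\sigma_y$.

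Let $P^v$ be the projective measurement in which the vertex $v$ measures in all its blocks and lists the results. Nonadjacent vertices commute in every block, so their measurements $P^v$ commute. The party's actual measurement for the setting $x$ has outcomes $(t,a)$ and effects
\begin{equation}
\label{povm}
M^x_{t,a}=\frac{1}{|T_x|}\,P^{(x,t)}_a.
\end{equation}

\begin{prop}
\label{realize}
The measurements~\eqref{povm} of party $i$ realize $K_i$.
\end{prop}

\begin{proof}
For a face $F$, put
\begin{equation}
\label{parent}
G^F_{(t_x,a_x)_{x\in F}}=\mu_F\big((t_x)_{x\in F}\big)\prod_{x\in F}P^{(x,t_x)}_{a_x}.
\end{equation}
By (T1), the projections commute whenever the coefficient is nonzero. So $G^F$ is a POVM, and its marginals are~\eqref{povm}.

Suppose that a nonface $S$ had a joint POVM. Its effect for the outcome $(t_x,a_x)_{x\in S}$ is bounded above by each $P^{(x,t_x)}_{a_x}$, so its range lies in the ranges of all these projections. By (T2), two of the vertices are adjacent. By (B1), every vector in the range is then an eigenvector of both $\sigma_x$ and $\sigma_z$ on one qubit, and so is zero. Thus all effects vanish, which is impossible.
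\end{proof}

\begin{prop}
\label{fail}
Let $S_i$ be a set of settings of party $i$, and consider any assignment.
\begin{enumerate}
\item If $\chi_{K_i}(S_i)\geq3$ for $i=1,2$, then it fails at some tuple with $x_1\in S_1$ and $x_2\in S_2$.
\item If $\chi_{K_i}(S_i)\geq2$ for $i=1,2,3$, then it fails at some tuple with $x_i\in S_i$ for $i=1,2,3$.
\end{enumerate}
\end{prop}

\begin{proof}
The assignment fixes a tag $t_x$ for each setting, and a result in each block for the vertex $(x,t_x)$. The probability of the assigned outcomes is a positive constant times the product of their probabilities in the blocks. So it is enough to find one block with probability zero.

In the first case, Lemma~\ref{tags} gives odd cycles among the chosen vertices over $S_1$ and over $S_2$. The results in the corresponding block (B2) form an assignment for that block, which fails by Lemma~\ref{cycles}. In the second case, (T2) gives an edge among the chosen vertices over each $S_i$, and the assignment fails in the corresponding block (B3).
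\end{proof}

Taking $S_i$ to be the set of all settings, these two propositions prove Theorem~\ref{main}(i).

\section{Nonlocality with a small classical value}
\label{value}

We now restrict attention to two parties, Alice and Bob, with structures $K$ on $X$ and $L$ on $Y$. A party with $\chi=2$ may avoid all odd cycles, but it cannot avoid all edges. We exploit this with a repeated CHSH test.

\begin{prop}
\label{almost}
For every $\varepsilon>0$, there are a game and a finite-dimensional quantum strategy realizing $K$ and $L$ with the following properties. The strategy wins on each pair of questions with probability at least $1-\varepsilon$. For any nonfaces $S\subseteq X$ and $S'\subseteq Y$, every assignment loses on some pair in $S\times S'$.
\end{prop}

\begin{proof}
Add a fourth kind of block. For each edge of Alice's graph and each edge of Bob's, take $q$ singlets, and label the ends of both edges by $0$ and $1$. The vertex with label $\xi$ makes the optimal CHSH measurement for input $\xi$ on all $q$ singlets. Nonadjacent vertices still commute, so Proposition~\ref{realize} still holds.

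For labels $\xi,\eta$, the block \emph{passes} if more than $3q/4$ of the pairs of output bits satisfy $a\oplus b=\xi\eta$. The answers $(t,a)$ and $(t',b)$ to the questions $x$ and $y$ win if every new block naming both $(x,t)$ and $(y,t')$ passes.

In the quantum strategy, the $q$ conditions hold independently, each with probability $\cos^2(\pi/8)>3/4$. The number of blocks does not depend on $q$. So for large $q$, the strategy wins with probability at least $1-\varepsilon$.

For an assignment, (T2) gives edges among the chosen vertices over $S$ and over $S'$. In the corresponding block, the bits assigned to each singlet satisfy at most three of the four CHSH conditions. Hence one of the four pairs $(\xi,\eta)$ satisfies at most $3q/4$ conditions, and loses.
\end{proof}

Suppose that $\chi(K),\chi(L)\geq2$, and sum the losing probabilities over all pairs of questions. This sum is at least $1$ for a local model, and at most $|X||Y|\varepsilon$ for the quantum strategy. So the local content is at most $|X||Y|\varepsilon$. Adding further parties cannot increase it. This completes the proof of Theorem~\ref{main}.

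The same experiments determine how small the classical value of a game can be. For a distribution $\pi$ on $X$, define
$$
\beta_1=\max_{F\in K}\pi(F),\qquad \beta_2=\max_{F,F'\in K}\pi(F\cup F').
$$

\begin{thm}
\label{values}
Fix $K$, $\pi$ and $\ell\geq1$. Consider games in which Alice's question has distribution $\pi$ and Bob has any finite set of questions. Allow the quantum strategies in which Alice realizes $K$ and any $\ell$ of Bob's measurements are compatible.
\begin{enumerate}
\item Among the games which can be won with certainty, the infimum of the classical value is $\beta_2$.
\item Among the games which can be won with probability at least $1-\varepsilon$, where $\varepsilon>0$, the infimum lies in $[\beta_1-\varepsilon,\beta_1]$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with the lower bounds. For a strategy which wins with certainty, the assignment of Lemma~\ref{obstruction} wins on all occurring questions with $x\in F\cup F'$. So the classical value is at least $\beta_2$. In the second case, the statistics on $F\times Y$ are local for each face $F$. Reproducing them wins with probability at least $\pi(F)-\varepsilon$.

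For the upper bounds, let $L$ be the $\ell$-wise structure on a large set $Y$, and choose $y$ uniformly and independently of $x$. For $j=2$, use the experiment of Section~\ref{joint} and the game which is lost on its events of probability zero. For $j=1$, use Proposition~\ref{almost}.

Given an assignment, let $S_y$ be the set of $x$ for which it wins on $(x,y)$. Suppose that $\chi_K(S)>j$. By Proposition~\ref{fail} or~\ref{almost}, the set $\{y:S_y=S\}$ is covered by $j$ faces of $L$, so it has at most $j\ell$ elements. There are at most $2^{|X|}$ such sets $S$, and every other $y$ has $\pi(S_y)\leq\beta_j$. The classical value is therefore at most
$$
\beta_j+\frac{j\ell\,2^{|X|}}{|Y|},
$$
which tends to $\beta_j$ as $|Y|\to\infty$.
\end{proof}

For the $k$-wise structure on $m\geq2k$ equally likely settings, the two thresholds are $2k/m$ and $k/m$. In particular, for every fixed $k$, players who can each measure any $k$ of their observables jointly win with certainty some games of arbitrarily small classical value.

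\section{Full nonlocality with few qubits}
\label{qubits}

The construction of Section~\ref{joint} uses the least possible number of settings, at the price of a very large system. With more settings, a small system is enough.

\begin{thm}
\label{small}
For every $k\geq2$, there is a fully nonlocal bipartite experiment on $4\lceil\log_{3/2}(6k)\rceil-2$ qubits per party in which any $k$ measurements of either party are compatible. For $k=2$, six qubits per party suffice.
\end{thm}

\begin{proof}
The parties share $2h-1$ copies of the usual magic square experiment, each using two qubits per party. A setting of Alice is a pair $(J,f)$, where $J$ is a set of $h$ squares and $f:J\to\{1,2,3\}$. She chooses $i\in J$ uniformly, measures row $f(i)$ of square $i$, and reports $i$ and the result. Bob does the same with columns.

Fix an assignment. Call a row of a square \emph{marked} if the outcome assigned to some setting refers to it. If $h$ squares each had an unmarked row, these rows would form a setting, whose assigned outcome would mark one of them. So at least $h$ squares have all rows marked. Similarly, at least $h$ squares have all columns marked. Some square belongs to both groups. Choose one marking setting for each of its rows and columns. By the magic square argument, the assignment fails on one of the nine resulting pairs. Thus the experiment is fully nonlocal for every $h$.

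For $k=2$, take $h=2$. Between any two sets $J,J'$ of size two there is a bijection without fixed points. It couples the two random choices so that they always concern different squares. Hence any two settings are compatible.

In general, take $h=\lceil\log_{3/2}(6k)\rceil$, so that $h\geq7$, and fix $k$ settings of Alice. Choose a row $z_i$ of each square uniformly and independently. Let $E$ be the event that each of the $k$ settings $(J,f)$ has some $i\in J$ with $z_i=f(i)$. Then
$$
\Pr(E)\geq1-k(2/3)^h\geq5/6.
$$
We claim that for each of these settings, and for every $I\subseteq J$,
\begin{equation}
\label{hall}
\Pr\big(z_i=f(i)\text{ for some }i\in I\,\big|\,E\big)\geq|I|/h.
\end{equation}
This is clear for $I=\emptyset$ and $I=J$. For $1\leq s=|I|\leq h-1$, it suffices to show that
$$
\tfrac65\,(2/3)^s\leq1-s/h.
$$
The left side is convex in $s$, so we need only check the endpoints. These give $h\geq5$ and $9h/5\leq(3/2)^h$, both of which hold for $h\geq7$.

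The weighted form of Hall's marriage theorem~\cite{Gale} says that two finite distributions have a coupling supported on a given relation if every set on one side has probability at most that of its neighborhood on the other. By~\eqref{hall}, we can therefore couple $z$, conditioned on $E$, to a uniform $i\in J$ in such a way that $z_i=f(i)$ always.

To measure the $k$ settings jointly, draw $z$ conditioned on $E$, and measure row $z_i$ of every square $i$. For each setting, draw $i$ from its coupling given $z$, and report $i$ with the result on that square. This has the correct marginals. The argument for Bob is the same.
\end{proof}

Some growth with $k$ is unavoidable. The proof uses the link between full nonlocality and state exclusion described by Renner et al.~\cite{Renner}.

\begin{prop}
\label{dimension}
Suppose that a bipartite experiment is fully nonlocal, that Alice's system has dimension $d$, and that every set of at most $k$ of her measurements is compatible. Then $k<(49d)^d$.
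\end{prop}

\begin{proof}
Let $\rho$ be Alice's reduced state, and let $Q^x_a$ project onto the kernel of $M^x_a$. We first show that for each unit vector $v$ there is a setting $x(v)$ with
\begin{equation}
\label{far}
\|Q^{x(v)}_av\|\geq\|\rho^{1/2}v\|\quad\text{for all }a.
\end{equation}
Otherwise, choose for every $x$ an outcome $a_x$ with $\|Q^x_{a_x}v\|^2<\langle v|\rho|v\rangle$. By full nonlocality, Bob has a setting $y$ such that each outcome $b$ satisfies $p(a_x,b|x,y)=0$ for some $x$. Let $\tau_b$ be Alice's unnormalized state given $b$. It is supported in the range of $Q^x_{a_x}$ for that $x$. Whenever $\tau_b\neq0$, this gives
$$
\langle v|\tau_b|v\rangle\leq\|Q^x_{a_x}v\|^2\,\tr\,\tau_b<\langle v|\rho|v\rangle\,\tr\,\tau_b.
$$
Summing over $b$ contradicts $\sum_b\tau_b=\rho$.

Put $\delta=1/(3\sqrt d)$. By the usual volume bound, the unit sphere has a $\delta$-net with at most $(1+2/\delta)^{2d}\leq(49d)^d$ points. If $k\geq(49d)^d$, then the settings $x(v)$, with $v$ in the net, have a joint POVM. Decompose its effects into terms $c_j|e_j\rangle\langle e_j|$ with $c_j>0$ and unit vectors $e_j$. Since $\sum_jc_j=d$ and $\sum_jc_j\langle e_j|\rho|e_j\rangle=1$, some $e=e_j$ satisfies $\|\rho^{1/2}e\|\geq3\delta$.

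Choose $v$ in the net within distance $\delta$ of $e$. The vector $e$ lies in the range of some effect $M^{x(v)}_a$. Hence $\|Q^{x(v)}_av\|\leq\delta$, whereas $\|\rho^{1/2}v\|\geq2\delta$. This contradicts~\eqref{far}.
\end{proof}

\section{Full nonlocality with mutually nondisturbing measurements}

So far we have ignored the state after a measurement. Fritz~\cite{Fritz} distinguished four ways in which complementarity can be absent: joint distributions, symmetric nondisturbance, asymmetric nondisturbance, and the lack of an uncertainty relation. Each of his toy theories was designed for one of the first two. We now obtain versions of all four in one quantum model. It uses a local memory, an idea which~\cite{Fritz} attributes to Pusey.

\begin{thm}
\label{sequential}
For every $k\geq2$, there is a finite-dimensional bipartite quantum model with $4k-1$ measurement instruments per party, each party having a memory register, such that:
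\begin{enumerate}
\item[(a)] Any $k$ of a party's observables are compatible, on its whole state space.
\item[(b)] On every state and in every measurement sequence, repeated measurements of a setting give the same outcome.
\item[(c)] On every state with blank memory, consider a sequence containing at most $k$ distinct settings. The joint distribution of their outcomes does not depend on the order, and each outcome is distributed as if it were measured first.
\item[(d)] For any choice of one outcome per setting, some state gives all these outcomes with certainty.
\end{enumerate}
Moreover, some state with both memories blank is fully nonlocal.
\end{thm}

\begin{proof}
Put $q=2k-1$, and give each party the $q$-wise structure on $2q+1=4k-1$ settings, which has $\chi=3$. Let $T_x=\{1,\ldots,q\}$, and join $(x,t)$ to $(x',t')$ when $x\neq x'$ and $t=t'$. This is a tagging, with $\mu_F$ given by a uniformly random injection. Section~\ref{joint} supplies a state and projective measurements $P^{(x,t)}$, which commute for different tags.

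A \emph{record} is a partial function from settings to outcomes $(t,a)$. The memory has an orthonormal basis labeled by the records, and it is blank when the record is empty. The instrument for $x$ first measures the record, and then acts as follows.
\begin{enumerate}
\item If $x$ is recorded, it returns the recorded outcome.
\item If $x$ is not recorded and there are fewer than $k$ entries, it draws $t$ uniformly from the tags not occurring in the record. It measures $P^{(x,t)}$ with the projection rule, and returns and records $(t,a)$.
\item Otherwise, it returns and records a fixed default outcome for $x$.
\end{enumerate}

For (a), start by measuring the record. If it has at least $k$ entries, it determines all outcomes. Otherwise at least $q-(k-1)=k$ tags are unused. Give distinct unused tags to the requested unrecorded settings by a uniformly random injection, and perform the resulting commuting measurements. This is a joint measurement.

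Property (b) holds because entries are never overwritten. In (c), the tags are drawn uniformly without replacement, so the projections which occur commute. The joint distribution is thus that of the POVM~\eqref{parent}, whatever the order. For (d), take a memory state in which all the desired outcomes are recorded.

Finally, on a blank memory the instrument for $x$ measures the POVM~\eqref{povm}. Full nonlocality follows from Proposition~\ref{fail}.
\end{proof}

\paragraph*{Possible objections.}
First, one may ask why (c) is restricted. Suppose that each instrument left the statistics of all the other observables unchanged on every state. Then performing all of them in turn would be a joint measurement, and the correlations would be local~\cite{OW,Fritz}. So some restriction is necessary.

Second, (d) may seem to conflict with the relation between uncertainty and nonlocality found by Oppenheim and Wehner~\cite{OW}. That relation also involves the states to which one party can steer the other. The states used for (d) have a full memory, and cannot be reached by steering a system whose memory is blank.

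Third, one may feel that the memory merely hides the disturbance. For (b) and (d), the memory indeed does all the work. It cannot account for (a), which for blank memories is a property of the POVMs~\eqref{povm} themselves.

\section{Discussion}

We have determined which patterns of joint measurability allow full nonlocality in quantum mechanics, for any number of parties. Either two parties must each need three compatible sets to cover their settings, or three parties must each need two. This strengthens the existence of a Bell violation~\cite{QVB,BV,YAK} to a violation up to the algebraic maximum wherever that is possible, with the structures of all parties prescribed.

It also shows which features of the toy theories of~\cite{Fritz} go beyond quantum mechanics. Their combination of full nonlocality with pairwise joint measurability, or with repeatable outcomes, does not: Theorem~\ref{sequential} has all three at once. What quantum mechanics cannot match is that the PR box achieves full nonlocality with two settings per party.

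Two quantitative questions remain open here. Theorem~\ref{small} and Proposition~\ref{dimension} place the number of qubits needed for $k$-wise compatibility between $\Omega(\log\log k)$ and $O(\log k)$, and we have not closed this gap. Also, Theorem~\ref{values} lets Bob's number of settings grow. We do not know the least classical value when both structures are fixed and arbitrary.

\end{document}
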